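# Percolation in Both Phases at First Order Transitions of the Potts Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the 3d 3-state Potts model suggested that, in an external field, Fortuin-Kasteleyn (FK) clusters start to percolate exactly on the line of first order transitions, up to and including its endpoint. We prove that this is not a general property of Potts models. For the nearest-neighbour model in any dimension $d\ge4$ and large $q$, the percolation threshold leaves the first order line. Both coexisting phases percolate on the last part of the line, and the endpoint lies in the interior of the percolating region. Both phases also percolate for every $q\ge3$ on three-dimensional lattices of large coordination number. As a by-product, the minority spins of the Ising model percolate just below $T_c$ for all $d\ge4$. This was known for $d\ge8$.

## 1. Introduction

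The FK representation turns the ordering of a Potts ferromagnet into a percolation problem. In zero field, a spontaneous magnetization appears exactly when the FK clusters percolate. In a field $h>0$ the clusters still have a threshold, the Kertész line [1], but it need not be a thermal singularity.

A first order transition at $h=0$ is expected to continue into a line of such transitions, ending at a critical point. Fortunato and Satz [2] simulated the 3d 3-state model along this line. They found that the percolation strength $P$ jumps from zero to a positive value everywhere on it, and that the endpoint is a percolation threshold with exponents of its own. They asked whether this holds for every Potts model with a first order transition in zero field.

The two lines were later shown to coincide for large $q$ and small $h$ [3]. Ruiz and Wouts [4] proved that $P$ jumps at every first order point, though not necessarily from zero. They left open whether the lines agree up to the endpoint. In the mean-field model they do not [5]. Hansen and Klausen [6] proved that the Kertész line is continuous and strictly monotone. To our knowledge, the question had not been decided on any lattice of dimension $d\ge3$.

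Here we answer it in the negative, for large $q$ in every dimension $d\ge4$, and for every $q\ge3$ on suitable three-dimensional lattices. The first result contains a statement about the Ising model. Aizenman, Bricmont and Lebowitz [7] proved that minority spins percolate just below $T_c$ in sufficiently high dimension, and Jiang and Lang [8] recently reached $d\ge8$. The latter cover all higher temperatures too, but expect their stochastic domination statement to fail for $d=4$. We obtain all $d\ge4$, near $T_c$.

Our main tool is a new criterion: the clusters percolate if removing a thick set of sites lowers the magnetization nearby by more than its thermal fluctuations. The proof draws on three known ideas. These are the exploration argument of Bricmont, Lebowitz and Maes [9], the fact that a free field carries no mass on local sets of dimension below $1+d/2$ [10], and the tree-indexed Peierls estimate in the form given by Ráth [11]. The large-$q$ phase diagram in a field was studied earlier in [12, 13].

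## 2. The Fortuin-Kasteleyn Representation and Basic Estimates

Let $d\ge3$ and $\beta,h>0$. On a finite set $\Lambda\subset\mathbb Z^d$, the colours $\sigma_x\in\{1,\dots,q\}$ have weight
$$
\exp\Big(\beta\sum_{\langle xy\rangle}\delta_{\sigma_x\sigma_y}+h\sum_x n_x\Big),\qquad n_x=\delta_{\sigma_x1}.
$$
Neighbours of equal colour are joined by an open bond with probability $1-e^{-\beta}$. The resulting components are the FK clusters. As in [2], they use no bonds to a ghost spin. Given the bonds, clusters are coloured independently, and one with $k$ sites has colour 1 with probability
$$g(k)=e^{hk}/(e^{hk}+q-1).$$
In particular, infinite clusters have colour 1.

We write $\langle\cdot\rangle_\Lambda$ for free boundary conditions, $|x|$ for the maximum norm, and $\Lambda_L=[-L,L]^d$. The following standard facts rest on the FKG inequality [4, 14, 15].

- **(F1)** The bond measure, and hence $\langle n_x\rangle$, increases with $\beta$ and $h$, when sites are added, and when spins are fixed to colour 1. Free and colour-1 boundary conditions give translation invariant ergodic Gibbs states $\mu^-$ and $\mu^+$. The bond measure of any periodic limit lies between theirs.
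- **(F2)** The magnetizations $M^\mp=\mu^\mp(n_0)$ are the left and right $h$-derivatives of the pressure. $M^-$ is lower and $M^+$ is upper semicontinuous in $(\beta,h)$.
- **(F3)** At fixed $h$, we have $\mu^-=\mu^+$ for all but countably many $\beta$, and $\mu^-$ is left-continuous in $\beta$.

A *first order point* is one where $M^-<M^+$. The percolation strengths $P^\pm$ are the $\mu^\pm$-probabilities that the cluster $C_0$ of the origin is infinite. We begin with a quantitative form of the result of [4].

**Lemma 1.** $P^+-P^-\ge\big(1+\frac{e^h}{q-1}\big)(M^+-M^-)$.

*Proof.* For a finite connected set $W\ni0$, the probability $\mu^\pm(C_0=W)$ is a product. One factor is the probability that $W$ is connected in the free measure on $W$. The other is the $\mu^\pm$-probability that all bonds leaving $W$ are closed. This event is decreasing, so $\Delta_W=\mu^-(C_0=W)-\mu^+(C_0=W)\ge0$. Now $P^+-P^-=\sum_W\Delta_W$, while
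$$M^+-M^-=\sum_W(1-g(|W|))\Delta_W\le(1-g(1))\sum_W\Delta_W.\qquad\square$$

Let $G$ be the Green function of the lattice Laplacian, so that $0\le G(x)\le C(1+|x|)^{2-d}$.

**Lemma 2.** For every real $f$ of finite support,
$$
\mu^-\Big[\exp\sum_xf_x(n_x-M^-)\Big]\le\exp\frac{(f,Gf)}{2\beta}.\tag{1}
$$
The same bound holds for the centred indicator of any other colour.

*Proof.* If $e_1,\dots,e_q$ are orthonormal vectors, then $\delta_{\sigma\sigma'}=1-\frac12\|e_\sigma-e_{\sigma'}\|^2$. Gaussian domination [16] allows any single-site weight. It therefore gives (1) on even tori, with the torus Green function, whenever $\sum f_x=0$.

Since $g(k)\to1$, local spin probabilities are expectations of continuous functions of the bonds. By (F1) the bound passes to infinite volume when $\mu^-=\mu^+$, and by (F3) it passes to $\mu^-$ for all $\beta$.

For general $f$, apply the bound to $f-(\sum f_x)1_{\Lambda_L}/|\Lambda_L|$. Then let $L\to\infty$, using ergodicity and $G(x)\to0$. $\square$

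Call a finite set $T\subset\mathbb Z^k$ *sparse* if its points are at mutual distance at least 6 and
$$\sum_{z'\in T\setminus\{z\}}|z-z'|^{-1}\le2\quad\text{for every } z\in T.$$
Subsets of sparse sets are sparse. A $*$-path is a path with steps of maximum norm 1. Put $\eta_k=25^{-2k}/100$.

**Lemma 3** (after [11]). Let the sites of $\mathbb Z^k$ be randomly good or bad, and suppose that every sparse $T$ is entirely bad with probability at most $\eta_k^{|T|}$. Then almost surely there is no infinite bad path. If $k=2$, an infinite nearest-neighbour path of good sites starts at the origin with probability at least $1/2$.

*Proof.* Let $\ell_n=6^n$ and $\mathcal T_0(z)=\{\{z\}\}$. For $z\in\ell_n\mathbb Z^k$, let $\mathcal T_n(z)$ consist of all unions $T_1\cup T_2$ with
$$T_i\in\mathcal T_{n-1}(z_i),\qquad z_i\in\ell_{n-1}\mathbb Z^k,\qquad|z_i-z|=i\ell_n .$$
Each $T_i$ lies within $2.4\,\ell_{n-1}$ of $z_i$. Hence $T_1$ and $T_2$ are at distance at least $\max(6,\ell_n/5)$. Since $\sum_{j\ge1}2^{j-1}\cdot5/6^j<2$, every member of $\mathcal T_n(z)$ is a sparse set of $2^n$ points. By induction $|\mathcal T_n(z)|\le25^{2k(2^n-1)}$. So some member is entirely bad with probability at most $100^{-2^n}$.

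Say that a $*$-path crosses $(z,n)$ if it has a point within $\ell_n/2$ of $z$ and a point at distance at least $2\ell_n$ from $z$. Such a path contains a member of $\mathcal T_n(z)$. This is clear for $n=0$. For $n\ge1$, take points of the path at distances $\ell_n$ and $2\ell_n$ from $z$, and round them to $z_1,z_2\in\ell_{n-1}\mathbb Z^k$. The path crosses both $(z_i,n-1)$, and induction applies. The first claim follows by letting $n\to\infty$.

If $k=2$ and the good path does not exist, then the origin is bad or is surrounded by a bad $*$-circuit. Let the circuit meet the positive axis at $(i,0)$. If $i\ge3$, choose $n$ with $3\ell_n\le i<18\ell_n$. The circuit then crosses $((j\ell_n,0),n)$ for some $0\le j\le18$. In the remaining cases one of the sites $(j,0)$, $0\le j\le2$, is bad. The total probability is at most $19\sum_n100^{-2^n}<1/2$. $\square$

## 3. Results

By Lemma 1, only two scenarios are possible at a first order point:

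- $P^-=0<P^+$. The point is on the Kertész line, as reported in [2].
- $0<P^-<P^+$. Both phases percolate, and $P$ is not an order parameter.

To locate them for large $q$, we use the variables
$$
K=\beta/4,\qquad H=\tfrac12\big(h+d\beta-\log(q-1)\big).
$$
Let $K_c$ be the critical coupling of the Ising model on $\mathbb Z^d$. Our first theorem describes the first order line.

**Theorem 1.** Let $d\ge3$, $\varepsilon>0$ and $\bar K>K_c+\varepsilon$. For all sufficiently large $q$:

(a) Every first order point with $K\le\bar K$ satisfies $K>K_c-\varepsilon$ and $|H|<\varepsilon$.

(b) There is a continuous curve $H=H_t(K)$, $K_c+\varepsilon\le K\le\bar K$, of first order points.

(c) On this curve $P^-=0$ whenever $K\ge K_1$, where $K_1$ depends only on $d$.

By an *endpoint* we mean a limit of first order points along which $K$ tends to its infimum over all first order points. Theorem 1 places every endpoint in the square $|K-K_c|\le\varepsilon$, $|H|\le\varepsilon$. The main result is that percolation occurs in a square which does not shrink as $q$ grows.

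**Theorem 2.** For every $d\ge4$ there are $\delta>0$ and $q_0$ such that $P^->0$ whenever $q\ge q_0$, $|K-K_c|\le\delta$ and $|H|\le\delta$.

Take $\varepsilon<\delta$, $\bar K>\max(K_1,K_c+\delta)$ and $q$ large. The first scenario then holds on the curve for $K\ge K_1$, and the second for $K_c+\varepsilon\le K\le K_c+\delta$. **The endpoint is in the interior of the percolating region, so it is not a percolation threshold.**

We prove Theorems 1 and 2 in Sections 3.1–3.3 and treat three dimensions in Section 3.4. Constants $c,C$ depend only on $d$, and in Section 3.4 also on $q$.

### 3.1 A Criterion for Percolation

Let $r$ be a power of 2. For $z\in\mathbb Z^2\subset\mathbb Z^d$, put $B_z=2rz+[0,r)^d$. Repeated halving divides $B_z$ into dyadic cubes, down to single sites. A dyadic cube $Q$ of side $t$ gets the weight
$$
w(Q)=(t/r)^\kappa,\qquad\kappa=\frac d2+\frac14 .
$$
A set $F\subset B_z$ is *thick* if every cover of $F$ by dyadic cubes has total weight at least $1/2$. Since $w(Q)\ge|Q|/r^d$, the box $B_z$ is thick.

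**Proposition 1.** For $d\ge3$ there is a constant $A=A(d)$ with the following property, for all $q,\beta,h$ and $r$. Suppose that
$$
\langle n_x\rangle_W\le M^--4A\beta^{-1/2}r^{1-d/2}\tag{2}
$$
for every nearest neighbour $z$ of $0$ in $\mathbb Z^2$, every thick $F\subset B_z$, every $x\in B_0$, and every finite $W\ni x$ disjoint from $F$. Then $\mu^-(B_0\text{ meets an infinite cluster})\ge1/2$.

*Proof.* Work in $\mu^-$ and fix $L$. Let $D$ consist of the sites outside $\Lambda_L$ and all sites joined to them by open paths. Put $W=\mathbb Z^d\setminus D$. The event that $D$ takes a given value requires all bonds leaving $W$ to be closed, and involves no bond inside $W$. Given $D$, the spins in $W$ therefore have the free measure on $W$. Define
$$
Y_x=\mu^-(n_x\mid D)-M^-,\qquad Y(U)=\sum_{x\in U}Y_x .
$$
Then $Y_x=\langle n_x\rangle_W-M^-$ for $x\notin D$. By Jensen's inequality, $Y$ satisfies the bound (1).

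Put $\Theta=A\beta^{-1/2}r^{1+d/2}$. Call $z\in\mathbb Z^2$ *good* if $|Y(Q)|\le\Theta\,w(Q)$ for all dyadic cubes $Q\subset B_z$.

*Bad sites are rare.* For a cube $Q$ of side $t$, let $f_Q=t^{-1-d/2}1_Q$. The bound on $G$ gives a constant $C_1$ such that
$$
(f_Q,Gf_Q)\le C_1,\qquad(f_Q,Gf_{Q'})\le C_1|z-z'|^{-1}
$$
for $Q\subset B_z$, $Q'\subset B_{z'}$ and $z\neq z'$. If $z$ is bad, there are a sign $e_z$ and a cube $Q_z$ of some side $2^{-j}r$ with
$$
e_z\,\beta^{1/2}(f_{Q_z},Y)>a_z:=A\,2^{3j/4}.
$$
Fix such a choice for each $z$ in a sparse set $T$, and put $f=\lambda\beta^{1/2}\sum_ze_za_zf_{Q_z}$. By sparseness, $(f,Gf)\le3C_1\lambda^2\beta\sum_za_z^2$.

Apply the exponential Chebyshev inequality and (1) with $\lambda=1/(3C_1)$. The inequalities for all $z\in T$ hold together with probability at most $\exp(-\sum_za_z^2/6C_1)$. Summing over cubes and signs,
$$
\mu^-(T\text{ is entirely bad})\le\Big[\sum_{j\ge0}2^{dj+1}\exp\Big(-\frac{A^22^{3j/2}}{6C_1}\Big)\Big]^{|T|}.
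$$
We choose $A$ so that the bracket is at most $\eta_2$.

*Thickness spreads to good boxes.* Let $z$ be good, and let $D\cap B_{z'}$ be thick for a nearest neighbour $z'$. By (2) and translation invariance, $Y_x\le-4\Theta r^{-d}$ on $B_z\setminus D$.

Suppose that $D\cap B_z$ is not thick. Cover it by disjoint dyadic cubes $Q_i$ with $\sum w(Q_i)<1/2$, and let $U=B_z\setminus\bigcup Q_i$. Then $U$ avoids $D$ and $|U|>r^d/2$, so $Y(U)<-2\Theta$. But $z$ is good, so
$$
|Y(U)|\le|Y(B_z)|+\sum_i|Y(Q_i)|\le\tfrac32\Theta .
$$
This contradiction shows that $D\cap B_z$ is thick.

By Lemma 3, with probability at least $1/2$ an infinite good path starts at the origin. Its distant boxes are contained in $D$. Following the path backwards, we find that $D\cap B_0$ is thick, hence not empty. Now let $L\to\infty$. $\square$

### 3.2 The Case $q=\infty$

In a finite volume, fix the set of sites of colour 1 and sum over the colours of the other $k$ sites. The sum is $(q-1)^k(1+O(1/q))$, because uniformly random colours agree on a given bond with probability at most $1/(q-1)$. The variables $n_x$ thus have the weight
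$$
\exp\Big(\beta\sum_{\langle xy\rangle}n_xn_y+\big(h-\log(q-1)\big)\sum_xn_x\Big)\big(1+O(1/q)\big).\tag{3}
$$
For a fixed volume, the error is uniform in the boundary condition, in $h$, and in bounded $\beta$.

In terms of $s_x=2n_x-1$, the limit is the Ising model with coupling $K$ and field $H$. A missing neighbour acts as a spin $s=-1$. So a free Potts boundary becomes a minus boundary, and (2) concerns the response of the Ising model to fixing the spins of a thick set.

Let $\langle\cdot\rangle_c$ be the Ising state at $(K_c,0)$, which is unique [17]. Put
$$
u_F(x)=\langle s_x\mid s=+1\text{ on }F\rangle_c .
$$
Let $u(r)$ be the minimum of $u_F(x)$ over the pairs $F,x$ in Proposition 1.

**Proposition 2.** For $d\ge4$, $\ \limsup_{r\to\infty}r^{d/2-1}u(r)=\infty$.

We use the following results on $\Gamma(x)=\langle s_0s_x\rangle_c$ and on the four-point cumulant $U_4$. Here $\mathbf e$ is a unit lattice vector.

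- **(I1)** $\Gamma(x)\le C(1+|x|)^{2-d}$. Moreover $\Gamma(k\mathbf e)$ decreases in $k\ge0$, and $\Gamma(\|x\|_1\mathbf e)\le\Gamma(x)\le\Gamma(|x|\mathbf e)$. These follow from the infrared bound and the Messager–Miracle-Solé inequalities; see [18].
- **(I2)** For $|x|\ge2$, we have $\Gamma(x)\ge c|x|^{2-d}$ if $d\ge5$, and $\Gamma(x)\ge c/(|x|^2\log|x|)$ if $d=4$ [18, Theorem 1.4].
- **(I3)** $|U_4(x_1,\dots,x_4)|\le2\sum_y\prod_i\Gamma(y-x_i)$ [19]. If $d=4$ and the four points are at mutual distances larger than $L$, the factor 2 can be replaced by $\theta_L$, where $\theta_L\to0$ as $L\to\infty$. This is [20, Theorem 1.3] together with the divergence of the bubble diagram [18, Theorem 1.8].

*Proof of Proposition 2.* Fix $F$ and $x$. Their distance lies between $r$ and $3r$.

*A measure on $F$.* We use Frostman's construction. Give each cube in the dyadic tree the capacity $w(Q)$, and take the sites of $F$ as sinks. By the max-flow min-cut theorem, thickness yields a flow of size at least $1/2$. After normalization we obtain a probability measure $\nu$ on $F$ with $\nu(Q)\le2w(Q)$. Hence
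$$
\nu(y+\Lambda_t)\le C(t/r)^\kappa\qquad\text{for all }y\text{ and all }t\ge1.\tag{4}
$$

*A lower bound on the response.* Put $X=\sum_y\nu(y)s_y$ and
$$
m(\lambda)=\frac{\langle s_xe^{\lambda X}\rangle_c}{\langle e^{\lambda X}\rangle_c}=m_1\lambda-m_3\lambda^3+\cdots .
$$
The tilt changes the law of the spins on $F$, but not the conditional law of the others. So FKG gives $u_F(x)\ge m(\lambda)$ for real $\lambda$. With $V=\Gamma*\nu$,
$$
m_1=V(x),\qquad m_3=-\frac16\sum_{y_1,y_2,y_3}\nu(y_1)\nu(y_2)\nu(y_3)\,U_4(x,y_1,y_2,y_3).
$$

By the Lee–Yang theorem [21] and Hurwitz's theorem, $\langle e^{\lambda X}\rangle_c$ and $\langle e^{\lambda X+\zeta s_x}\rangle_c$ do not vanish when $\operatorname{Re}\lambda>0$ and $\operatorname{Re}\zeta>0$. Thus $m$ is analytic in the right half-plane and avoids all the values $-\coth\zeta$. These fill the open left half-plane except for the point $-1$. Since $m$ is not constant, the open mapping theorem gives $\operatorname{Re}m\ge0$.

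The function $m$ is also odd, real on the real axis, and analytic at 0. Its Herglotz representation therefore takes the form
$$
m(\lambda)=\int_{[0,\infty)}\frac{\lambda\,d\rho(t)}{1+t\lambda^2},\qquad\rho\ge0,\quad\int d\rho=m_1,\quad\int t\,d\rho=m_3 .
$$
Jensen's inequality gives $m(\lambda)\ge m_1\lambda/(1+\lambda^2m_3/m_1)$ for $\lambda>0$. Choosing $\lambda^2=m_1/m_3$, we obtain
$$
u_F(x)^2\ge\frac{m_1^3}{4m_3}.\tag{5}
$$

*Dimensions $d\ge5$.* Here $\kappa<d-2$. Summing over dyadic shells with (4) and (I1) gives $V\le Cr^{-\kappa}$ everywhere. Also $(\Gamma*\Gamma)(y)\le C(1+|y|)^{4-d}$. By (I3),
$$
m_3\le\frac13\sum_y\Gamma(x-y)V(y)^3\le Cr^{-2\kappa}(\Gamma*\Gamma*\nu)(x)\le Cr^{7/2-2d}.
$$
By (I2), $m_1\ge cr^{2-d}$. So (5) gives $r^{d-2}u(r)^2\ge cr^{1/2}$.

*Dimension $d=4$.* Now $\kappa=9/4$. We first select scales at which $\Gamma$ is regular. Put $a_j=\log_2(4^j\Gamma(2^j\mathbf e))$. By (I1) and (I2), $-\log_2j-C\le a_j\le C$ for $j\ge1$.

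Given a large $J$, let $k$ maximize $a_j-|j-J|/8$ over $j\ge0$. Then $|k-J|\le8\log_2J+C$, so $k\to\infty$ with $J$. By the triangle inequality, $a_j\le a_k+|j-k|/8$ for all $j$.

Set $8r=2^k$ and $\gamma=\Gamma(8r\mathbf e)\le Cr^{-2}$. By (I1), $m_1\ge\gamma$ and
$$
\Gamma(y)\le C\gamma\max\big(t^{-17/8},t^{-15/8}\big),\qquad t=(1+|y|)/r .
$$
Since $17/8<\kappa$, summing over shells with (4) gives $V(y)\le C\gamma(1+|y|/r)^{-15/8}$. Since $17/8<4<45/8$, it follows that
$$
\Sigma:=\sum_y\Gamma(x-y)V(y)^2\le C\gamma^3r^4 .
$$

Fix $L<r$ and split the sum defining $m_3$. By (I3), the triples at mutual distances larger than $L$ contribute at most $C\theta_L\gamma\Sigma$. In any other triple, two points are within distance $L$, say $y_1$ and $y_2$. Use (I3) with the factor 2 and sum over $y_2$ first, using $\Gamma\le1$ and (4). These triples contribute at most $C(L/r)^{9/4}\Sigma$.

Inserting both bounds into (5), we find
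$$
r^2u(r)^2\ge\frac{c}{\theta_L+L^{9/4}r^{-1/4}} .
$$
Let $r\to\infty$ along the selected scales, and then let $L\to\infty$. $\square$

### 3.3 The Case of Large $q$

*Proof of Theorem 2.* By Proposition 2 we can fix $r$ with
$$
\tfrac12u(r)>4A(4K_c)^{-1/2}r^{1-d/2}.\tag{6}
$$
Let $F,x,W$ be as in Proposition 1, and let $R$ be large. Consider the Potts model on $\Lambda_R\setminus F$, with the sites of $F$ removed and the spins outside $\Lambda_R$ fixed to colour 1. Denote the expectation of $n_x$ in this model by $M_R(F,x)$. By (F1),
$$
M^--\langle n_x\rangle_W\ge\langle n_0\rangle_{\Lambda_R}-M_R(F,x).\tag{7}
$$
The right side does not involve $W$, and there are only finitely many pairs $F,x$.

By (3), its two terms converge as $q\to\infty$ and $(K,H)\to(K_c,0)$. The first limit is the probability of $s_0=+1$ with minus boundary conditions on $\Lambda_R$. The second is the probability of $s_x=+1$ with plus boundary conditions, conditioned on $s=-1$ on $F$. The critical state is unique, so as $R\to\infty$ these tend to $1/2$ and $(1-u_F(x))/2$.

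By (6), we can therefore choose first $R$, and then $\delta$ and $q_0$, so that (7) implies (2) throughout the stated range. Proposition 1 gives $P^-\ge1/(2r^d)$. $\square$

**Corollary.** Let $d\ge4$ and $|K-K_c|\le\delta$. In every Gibbs state of the zero-field Ising model, infinite plus and minus clusters coexist almost surely.

*Proof.* At $H=-\delta$, the proof above shows that $B_0$ meets an infinite path of colour 1 with probability at least $1/2$. This event is a decreasing limit of local events. By (3), the bound passes, as $q\to\infty$, to the unique Ising state at $(K,-\delta)$. By ergodicity, plus spins percolate almost surely in that state. Every Gibbs state at $(K,0)$ dominates it, and spin reversal gives the claim for minus spins. $\square$

*Proof of Theorem 1.* (a) There is a coupling of $\mu^-$ and $\mu^+$ in which $\sigma^+_x\in\{\sigma^-_x,1\}$ for all $x$. To construct it in finite volume, represent the field and the boundary colour by bonds to a ghost spin of colour 1. Reveal the ghost cluster of the upper configuration bond by bond, in the usual monotone coupling. When this cluster is complete, all bonds leaving it are closed in both configurations. The remaining spins then have the same conditional law in both, and we take them equal. Finally pass to a subsequential limit.

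In this coupling, each spin disagrees with probability $M^+-M^-$. Let $\omega_R$ be the largest difference between the expectations of $n_0$ for two boundary conditions on $\Lambda_R$. Let $\partial\Lambda_R$ be the outer boundary. The Gibbs property gives
$$
M^+-M^-\le\omega_R\,|\partial\Lambda_R|\,(M^+-M^-).
$$
So there is no first order point where $\omega_R|\partial\Lambda_R|<1$. This is a finite-size argument of the type used in [22].

For $K\le\bar K$ and $|H|$ large, the condition holds with $R=0$ for all $q$. Indeed, the conditional odds of $n_0=1$ are within a factor $e^{2d\beta}$ of $e^h/(q-1)$.

In the Ising model, $\omega_R$ decays exponentially if $K<K_c$ [23] or $H\ne0$ [24]. By (3), each such point has a neighbourhood in which the condition holds for all large $q$. Compactness completes the proof of (a).

(b) Let $q\to\infty$ while $(K,H)$ converges in the rectangle $[K_c+\varepsilon,\bar K]\times[-\varepsilon,\varepsilon]$. By (3), any limit of the laws of $s$ under $\mu^-$ is a translation invariant Ising Gibbs state. Let $m^*(K)$ be the spontaneous magnetization.

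If the limiting field is not zero, this state is unique. Its magnetization has the sign of the field and modulus at least $m^*(K)$. If the limiting field is zero, the state is a mixture of the plus and minus states, by Bodineau's theorem [25]. But (1) bounds the variance of the average of $s$ over $\Lambda_L$ by $C\beta^{-1}L^{2-d}$, so the mixture is trivial.

Consequently, for large $q$, we have $|M^--\frac12|\ge m^*(K_c+\varepsilon)/4$ throughout the rectangle. Moreover $M^-<\frac12$ at $H=-\varepsilon$, and $M^->\frac12$ at $H=\varepsilon$.

Put $H_t(K)=\sup\{H:M^-<\frac12\}$. By (F2) and the gap just found, $M^-<\frac12<M^+$ at $H_t(K)$. The sets $\{H>H_t\}=\{M^->\frac12\}$ and $\{H<H_t\}=\{M^+<\frac12\}$ are relatively open, so $H_t$ is continuous.

(c) On the curve, $M^-<\frac12$. For sparse $T\subset\mathbb Z^d$ we have $(1_T,G1_T)\le C|T|$. Applying (1) to $f=c\beta1_T$ with small $c$ gives
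$$\mu^-(n=1\text{ on }T)\le e^{-c'\beta|T|}.$$
If $\beta$ exceeds a constant depending only on $d$, Lemma 3 excludes infinite paths of colour 1. Hence $P^-=0$. $\square$

### 3.4 The Case $d=3$

In three dimensions we can treat every $q\ge3$, at the price of a larger coordination number. Replace each site $x\in\mathbb Z^3$ by a cell of $N$ sites, and join two sites when their cells are nearest neighbours. The resulting lattice has coordination number $6N$, and $N=1$ is the cubic lattice. Write $\beta=b/(6N)$ and
$$
b_*=\frac{4(q-1)}q,\qquad h_*=\log(q-1)-\frac{2(q-2)}q .
$$
This is the mean-field endpoint [5]. We have $h_*>0$, since $h_*$ vanishes at $q=2$ and its $q$-derivative is $(q-2)^2/(q^2(q-1))$.

**Theorem 3.** For every $q\ge3$ there is $\delta>0$ such that, for each $\varepsilon\in(0,\delta)$ and all large $N$:

(a) $P^->0$ whenever $|b-b_*|\le2\delta$ and $|h-h_*|\le2\delta$.

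(b) For every $b\in[b_*+\varepsilon,b_*+\delta]$ there is a first order point with $|h-h_*|\le\delta$.

At the points in (b), therefore, $0<P^-<P^+$.

*Proof.* Facts (F1)–(F3) and Lemma 1 hold on this lattice with the same proofs. Let $\rho^a_x$ be the fraction of colour $a$ in cell $x$. The interaction is $\beta N^2\sum_{\langle xy\rangle}\sum_a\rho^a_x\rho^a_y$. Treating each cell as one vector spin, the proof of Lemma 2 gives
$$
\mu^-\Big[\exp\sum_xf_x\big(\rho^a_x-\mu^-(\rho^a_x)\big)\Big]\le\exp\frac{3(f,Gf)}{bN}.\tag{8}
$$

As in [26], such a bound forces the mean-field equation. By (8), each $\rho^a_x$ has variance $O(1/N)$. Its mean is $M^-$ for $a=1$ and $(1-M^-)/(q-1)$ otherwise. Given all other spins, a site in cell $x$ has colour $a$ with probability proportional to
$$\exp\Big(h\delta_{a1}+\frac b6\sum_{y\sim x}\rho^a_y\Big).$$
Taking expectations, we find that $m=2M^--1$ satisfies
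$$
\Phi_b(m):=2\Big(\operatorname{artanh}m-\frac b{b_*}m\Big)=h-h_0(b)+o(1),\qquad h_0(b)=\log(q-1)-\frac{b(q-2)}{2(q-1)}.\tag{9}
$$
The error tends to zero as $N\to\infty$, uniformly near $(b_*,h_*)$. Note that $h_0(b_*)=h_*$ and $|h_0'|<1/2$.

(b) For $b\in[b_*+\varepsilon,b_*+\delta]$, let $m_0$ be the positive zero of $\Phi_b$. Then $|\Phi_b|=O(\delta^{3/2})$ on $[-m_0,m_0]$. For small $\delta$ and large $N$, equation (9) therefore gives $m<-m_0$ at $h=h_*-\delta$, and $m>m_0$ at $h=h_*+\delta$.

If $m$ were continuous in $h$, it would pass through $-m_0/2$ and, at a larger field, through $m_0/2$. Then (9) would give $\Phi_b(-m_0/2)\le\Phi_b(m_0/2)+o(1)$. This is impossible, because $\Phi_b$ is odd and $\Phi_b(m_0/2)$ is negative and bounded away from zero. By (F2), the discontinuity of $m$ is a first order point.

(a) Since $\Phi_{b_*}$ vanishes only at 0, equation (9) makes $|m|$ small in the square when $\delta$ is small. As $b_*/2\ge4/3$, we may assume $bM^-\ge5/4$. Call a cell *low* if $b\rho^1_x<9/8$.

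For $z\in\mathbb Z^2$, let $W_z$ be the block of cells $10z+[0,10)^3$. Consider five regions: $W_z$ itself, and its unions with each of its four neighbours. Call $z$ *good* if each region, using only its own bonds, has exactly one cluster of colour 1 with more than $\sqrt N$ sites. The large clusters of adjacent good blocks are then connected.

Given the spins, the bonds between sites of colour 1 are independent. In each region they form an irreducible random graph with finitely many vertex types, one per cell. Suppose no cell is low. The cells of a region have average degree at least $6\cdot\frac9{10}$ within it. So the mean offspring matrix has a largest eigenvalue that is asymptotically at least $\frac98\cdot\frac9{10}>1$.

With probability tending to one, such a graph has one component of size of order $N$, and all others have size $O(\log N)$ [27, Theorems 3.1 and 3.12]. By compactness of the set of colour fractions, the convergence is uniform. Hence, if there is no low cell in its five regions, $z$ is bad with conditional probability at most some $\xi_N\to0$.

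Let $T\subset\mathbb Z^2$ be sparse. The regions belonging to different points of $T$ are disjoint. Choose a subset $T'\subset T$, and for each $z\in T'$ one of the 5000 cells in its regions. Apply (8) with $f=-cN$ on the chosen cells and $c$ small. By sparseness, they are all low with probability at most $e^{-c'N|T'|}$. Summing over the choices gives
$$
\mu^-(T\text{ is entirely bad})\le\big(\xi_N+5000\,e^{-c'N}\big)^{|T|}.
$$
For large $N$, Lemma 3 gives an infinite good path with positive probability. Hence $P^->0$. $\square$

## 4. Conclusions

The percolation strength jumps at every first order point, and by more than the magnetization, in agreement with the time histories of [2]. It is not, however, an order parameter along the whole line in general. For $d\ge4$ and large $q$, the first order line follows the Kertész line at low temperature, then enters the percolating region and ends inside it. This answers the questions of [2] and [4] in the negative. Theorem 3 shows that both phases can percolate even in three dimensions with $q=3$.

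We have not decided what happens for $q=3$ on the simple cubic lattice, the case simulated in [2]. Lemma 1 and Proposition 1 apply there, but we cannot verify (2). For large $q$ on that lattice, Theorem 1 holds and the only missing step is (6). We do not expect Proposition 2 to extend to $d=3$, where the response should decay like $r^{-(1+\eta)/2}$ with an anomalous dimension $\eta>0$. That case seems to need an additional idea.

## References

1. J. Kertész, Physica A 161 (1989) 58.
2. S. Fortunato and H. Satz, *Cluster percolation and first order phase transitions in the Potts model*, arXiv:hep-ph/0108058.
3. Ph. Blanchard, D. Gandolfo, L. Laanait, J. Ruiz and H. Satz, arXiv:0711.1148.
4. J. Ruiz and M. Wouts, J. Math. Phys. 49 (2008) 053303, arXiv:0802.1826.
5. Ph. Blanchard, D. Gandolfo, J. Ruiz and M. Wouts, arXiv:0803.1921.
6. U. T. Hansen and F. R. Klausen, arXiv:2206.07033.
7. M. Aizenman, J. Bricmont and J. L. Lebowitz, J. Stat. Phys. 49 (1987) 859.
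8. J. Jiang and S. Lang, arXiv:2609.29806.
9. J. Bricmont, J. L. Lebowitz and C. Maes, J. Stat. Phys. 48 (1987) 1249.
10. A. Sepúlveda, arXiv:1702.03164.
11. B. Ráth, Electron. Commun. Probab. 20 (2015), no. 3.
12. Y. Y. Goldschmidt, Phys. Rev. B 24 (1981) 1374.
13. A. Bakchich, A. Benyoussef and L. Laanait, Ann. Inst. H. Poincaré Phys. Théor. 50 (1989) 17.
14. M. Biskup, C. Borgs, J. T. Chayes and R. Kotecký, J. Math. Phys. 41 (2000) 1170.
15. G. Grimmett, *The Random-Cluster Model*, Springer, 2006.
16. J. Fröhlich, B. Simon and T. Spencer, Commun. Math. Phys. 50 (1976) 79.
17. M. Aizenman, H. Duminil-Copin and V. Sidoravicius, Commun. Math. Phys. 334 (2015) 719.
18. H. Duminil-Copin and R. Panis, arXiv:2404.05700.
19. M. Aizenman, Commun. Math. Phys. 86 (1982) 1.
20. M. Aizenman and H. Duminil-Copin, Ann. Math. 194 (2021) 163, arXiv:1912.07973.
21. T. D. Lee and C. N. Yang, Phys. Rev. 87 (1952) 410.
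22. F. Martinelli and E. Olivieri, Commun. Math. Phys. 161 (1994) 447.
23. M. Aizenman, D. J. Barsky and R. Fernández, J. Stat. Phys. 47 (1987) 343.
24. S. Ott, Commun. Math. Phys. 377 (2020) 675.
25. T. Bodineau, Probab. Theory Relat. Fields 135 (2006) 153.
26. M. Biskup and L. Chayes, Commun. Math. Phys. 238 (2003) 53.
27. B. Bollobás, S. Janson and O. Riordan, Random Struct. Algorithms 31 (2007) 3.
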